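\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\ff}{\mathbb F}
\newcommand{\proj}{\mathbb P}
\newcommand{\integ}{\mathbb Z}
\newcommand{\rat}{\mathbb Q}
\newcommand{\TT}{\widetilde{\mathcal T}}
\newcommand{\WW}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\Fr}{\mathsf F}
\newcommand{\Ver}{\mathsf V}
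\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{On the Newton polygons of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G17; Secondary 11G10, 14D05, 14J30, 14K30}

\begin{abstract}
In every characteristic $p\ge5$, each of the thirteen symmetric Newton
polygons of height ten is attained by the intermediate Jacobian of a smooth
cubic threefold, on a locus of the expected dimension. In particular,
supersingular cubic threefolds exist and move in families. For all but the
two most special polygons the locus has open $\ell$-adic monodromy, and every
polygon which is not supersingular is attained by an absolutely simple
intermediate Jacobian.
\end{abstract}

\maketitle

\section{Introduction}

The intermediate Jacobians of smooth cubic threefolds sweep out a locus of
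dimension ten in the fifteen-dimensional space $\mathcal A_5$ of principally
polarized abelian fivefolds. The construction is available in every odd
characteristic \cite{achtertorelli}, and one would like to know which abelian
varieties it produces. For the four-dimensional subfamily coming from cubic
surfaces, Achter \cite{achterfivefolds} classifies the Hodge groups in
characteristic zero and computes the monodromy. In characteristic $p$ the
basic isogeny invariant is the Newton polygon. There are thirteen
possibilities for an abelian fivefold, and cubic surfaces account for at most
five of them in a given characteristic.

Little has been recorded about the others. Batubara, Garzella, Huang and
Mellberg \cite{bghm} report knowing no results in the literature on the
realization of Newton strata by cubic threefolds, even over $\overline\ff_p$,
and find ordinary and almost ordinary examples by computer for $p=7,11,13$.
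Urbanik and Yang \cite{uy} prove that completely split intermediate Jacobians
are dense when $p$ is large. The supersingular locus of $\mathcal A_5$ has
codimension nine, so a count of dimensions predicts that every polygon
occurs. Two things keep this count from being a proof. An intersection might
lie in the boundary of the locus of cubic threefolds, and it might lie in a
deeper Newton stratum. Intersections of excess dimension do occur (Remark
\ref{remexcess}).

The main result of this paper (Theorem \ref{thmain}) confirms the prediction
for every prime $p\ge5$. \emph{Each symmetric Newton polygon of height ten is
the Newton polygon of the intermediate Jacobian of a smooth cubic threefold
over $\overline\ff_p$, and its locus has a component whose codimension is the
same as in $\mathcal A_5$.} On eleven of these thirteen components the
$\ell$-adic monodromy group is open in $\Sp_{10}(\integ_\ell)$ (Theorem
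\ref{thmono}). Consequently every polygon other than the supersingular one is
attained by an absolutely simple intermediate Jacobian (Corollary
\ref{corsimple}). Characteristics two and three are not treated, and we have
no control over the finite field on which a given polygon first appears.

The proof avoids the boundary altogether and takes place near one
superspecial point. In Section \ref{secss} we attach a smooth branch of the
supersingular locus to each self-dual flag in a Hermitian space over
$\ff_{p^2}$. A family which is suitably transverse to a single branch meets
every Newton stratum properly (Proposition \ref{propcriterion}). This
criterion holds in any dimension, and we prove it in that generality. We then
construct a smooth superspecial cubic threefold for each $p$ (Proposition
\ref{propsuperspecial}).

In Section \ref{secpolar} we find the transverse branch. The conormal space
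of the period map consists of the polar quadrics of the cubic (Proposition
\ref{propdiff}); the uniformization of cubic surfaces shows that this
survives reduction modulo $p$. Kleiman's transversality theorem suggests
taking a general flag, but only finitely many flags are available.
Proposition \ref{propflag} shows that one of them works, for every smooth
cubic and every Hermitian structure. Section \ref{secapp} draws the
conclusions.

\section{Background and Notation}

Throughout, $p\ge5$ is a prime, $k=\overline\ff_p$, and $W=W(k)$. The letter
$R$ denotes the ring of integers in a finite extension of $W[1/p]$, which we
enlarge when convenient.

\subsection{Moduli spaces}
\label{subsecmoduli}

Let $\TT$ be the scheme over $\integ[1/6]$ of cubic forms in five variables
which define a smooth threefold. It is open in affine $35$-space, and a locus
of codimension $c$ in $\TT_k$ which is stable under changes of coordinates
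corresponds to a locus of dimension $10-c$ in the moduli space.

By \cite[Sec.~3]{achtertorelli} there is a principally polarized abelian
scheme $\XX\to\TT$ which, over $\mathbb C$, is the family of intermediate
Jacobians. We write $P(Z)$ for its fiber at a threefold $Z$. There is an
isomorphism of $\ell$-adic sheaves between $H^1(P(Z))$ and $H^3(Z)(1)$
\cite[Prop.~3.6]{achtertorelli}. Thus, for $Z$ over a finite field, the
slopes of $H^3(Z)$ are those of $P(Z)$ increased by one.

If a finite group fixes a form in $\TT(R)$, it acts on the complex
intermediate Jacobian. After enlarging $R$, it therefore acts on the abelian
scheme over $R$. The character of its action on invariant differentials is
that of $H^{2,1}$, which is the representation on linear forms twisted by its
determinant.

For a smooth cubic surface $Y$, let $Q(Y)=P(Z)$, where $Z$ is the cyclic
triple cover of $\proj^3$ branched along $Y$. Let $\mathcal M$ be the stack of
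principally polarized abelian fivefolds with an action of $\integ[\zeta_3]$
of signature $(4,1)$.

\begin{theorem}[{\cite[Thm.~5.7]{achtertorelli}}]
\label{thsurfaces}
Over $\integ[\zeta_3,1/6]$, the functor $Q$ is an open immersion of the stack
of smooth cubic surfaces into $\mathcal M$.
\end{theorem}

\subsection{Newton polygons}
\label{subsecnewton}

We view a symmetric Newton polygon $\xi$ of height $2g$ as a convex function
on $[0,2g]$, and set
\[
c(\xi)=\sum_{1\le i\le g}\lceil\xi(i)\rceil .
\]
If $\xi'\ne\xi$ lies on or above $\xi$, then $c(\xi')>c(\xi)$. Let
$\WW_\xi\subset\mathcal A_{g,k}$ be the reduced closed locus where the Newton
polygon lies on or above $\xi$. If $S$ carries a family of principally
polarized abelian varieties, $S_\xi$ denotes the scheme-theoretic preimage of
$\WW_\xi$. The supersingular polygon is denoted by $\sigma$; it has
$c(\sigma)=g(g+1)/2-\lfloor g^2/4\rfloor$.

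The $a$-number of an abelian variety $X/k$ is
$\dim\operatorname{Hom}(\alpha_p,X)$, and $X$ is superspecial if its
$a$-number equals its dimension.

\begin{theorem}[{\cite[Thm.~3.4]{oort}}]
\label{thoort}
At a supersingular point of $\mathcal A_{g,k}$ with $a$-number one, each
$\WW_\xi$ is smooth of codimension $c(\xi)$.
\end{theorem}

For $g=5$ the polygons are as follows. We list the first five slopes, with
exponents for multiplicities.
\[
\begin{array}{l|c@{\qquad}l|c}
\text{slopes}&c&\text{slopes}&c\\ \hline
0^5&0&(1/5)^5&5\\
0^4,\ 1/2&1&0,\ (1/2)^4&6\\
0^3,\ (1/2)^2&2&(1/4)^4,\ 1/2&6\\
0^2,\ (1/3)^3&3&(1/3)^3,\ (1/2)^2&7\\
0^2,\ (1/2)^3&4&(2/5)^5&8\\
0,\ (1/4)^4&4&(1/2)^5&9\\
0,\ (1/3)^3,\ 1/2&5&&
\end{array}
\]
Call the last three $\xi_7$, $\xi_8$ and $\sigma$. Each of them lies on or
above every polygon with smaller $c$.

\section{Superspecial points and supersingular branches}
\label{secss}

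\subsection{Hermitian flags}

Let $(X,\lambda)/k$ be a superspecial principally polarized abelian variety of
dimension $g\ge2$, and let $M$ be its covariant Dieudonn\'e module. Write
$j'=g+1-j$. Up to isomorphism there is only one superspecial principally
quasi-polarized Dieudonn\'e module of rank $2g$ \cite[Prop.~6.1]{lioort}. So
$M$ has a symplectic basis $x_1,\dots,x_g,y_1,\dots,y_g$ with
\[
\Fr x_j=y_{j'},\qquad \Fr y_j=-p\,x_{j'}.
\]
Call such a basis \emph{standard}. The images $e_i$ of the $x_i$ form a basis
of $L=\Lie(X)=M/\Ver M$.

Fix one standard basis. Let $L^0$ be the $\ff_{p^2}$-span of the $e_i$, with
the Hermitian form
\[
h\Bigl(\sum a_ie_i,\sum b_ie_i\Bigr)=\sum a_ib_{i'}^p .
\]
A subspace of $L$ is \emph{rational} if it is spanned by vectors of $L^0$. A
\emph{Hermitian flag} is a complete flag of rational subspaces
$L_1\subset\dots\subset L_g=L$ with $L_i^\perp=L_{g-i}$.

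\begin{lemma}
\label{lembasis}
For each Hermitian flag there is a standard basis for which
$L_i=\langle e_1,\dots,e_i\rangle$ for all $i$.
\end{lemma}

\begin{proof}
Let $J$ be the permutation matrix of $j\mapsto j'$. By Witt's theorem the
unitary group of $h$ is transitive on Hermitian flags. The unramified unitary
group over $\integ_p$ is smooth, so each element of the finite unitary group
lifts to a matrix $U$ over $W(\ff_{p^2})$ with $U^tJ\overline U=J$. Change the
$x_i$ by $U$ and the $y_i$ by $(U^t)^{-1}$. The new basis is again standard.
\end{proof}

Let $D$ be the spectrum of the universal deformation ring of $(X,\lambda)$ in
characteristic $p$. The theory of displays (\cite{normanoort},
\cite[Sec.~1]{oort}) attaches to a standard basis coordinates $t_{ij}=t_{ji}$
on $D$. At a point of $D$ with values in a perfect field, the Dieudonn\'e
module is given by
\begin{equation}
\label{eqdisplay}
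\Fr x_j=y_{j'}+\sum_i[t_{ij'}]\,x_i,\qquad \Fr y_j=-p\,x_{j'},
\end{equation}
and the image of $\Ver$ is spanned by the $y_j$ and the $px_j$. The
Kodaira--Spencer isomorphism identifies the tangent space of $D$ with
$\Sym^2L$. Up to sign, it sends the vector with coordinates $(t_{ij})$ to
$\sum t_{ij}e_ie_j$.

\begin{lemma}
\label{lembranch}
Let $D'\subset D$ be defined by the $c(\sigma)$ equations $t_{ij}=0$, where
$i\le j$ and $i+j>g$. Every point of $D'$ is supersingular. The $a$-number is
one at any point of $D'$ where $t_{i,g-i}\neq0$ for all $1\le i<g$.
\end{lemma}

\begin{remark}
Triangular matrices of this shape are a familiar way to describe
supersingular Dieudonn\'e modules; compare Harashita \cite{harashita}.
\end{remark}

\begin{proof}
On $D'$ the sum in \eqref{eqdisplay} involves only indices $i<j$. Hence the
span of the $x_i$ and $y_{i'}$ with $i\le j$ is stable under $\Fr$. Each
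graded piece has a basis with $\Fr x=y$ and $\Fr y=-px$, and so has slope
$1/2$. The $a$-number is the corank of $\Fr$ on $M/\Ver M$. Its matrix
$(t_{ij'})$ is strictly upper triangular, with the $t_{i,g-i}$ on the
superdiagonal.
\end{proof}

\subsection{A transversality criterion}

Given a complete flag in $L$ and a basis $e_1,\dots,e_g$ adapted to it, set
\[
\fs=\langle e_ae_b : a+b\le g\rangle\subset\Sym^2L .
\]
For $1\le i<g$, let $\fs_i\subset\fs$ be the hyperplane obtained by omitting
the monomial $e_ie_{g-i}$. These spaces depend only on the flag. We say that
the flag is \emph{transverse} to a subspace $\ft\subset\Sym^2L$ if
$\ft+\fs_i=\Sym^2L$ for each $i$.

\begin{proposition}
\label{propcriterion}
Let $S$ be a smooth $k$-variety carrying a principally polarized abelian
scheme of relative dimension $g$. Let $s\in S(k)$ have superspecial fiber, and
let $\ft\subset\Sym^2L$ be the image of the Kodaira--Spencer map at $s$.
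Suppose that some Hermitian flag is transverse to $\ft$. Then there is a
supersingular point $s'\in S(k)$ of $a$-number one such that, for every
symmetric Newton polygon $\xi$:
\begin{enumerate}
\item $S_\xi$ is smooth of codimension $c(\xi)$ at $s'$;
\item the irreducible component of $S_\xi$ through $s'$ contains $s$, and its
generic Newton polygon is $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The question is \'etale local, so we may add a level structure and treat
$\mathcal A_{g,k}$ as a variety. Choose a standard basis adapted to the flag
(Lemma \ref{lembasis}). Let $\widehat S=\Spec\widehat\OO_{S,s}$, and consider
the classifying map $\widehat S\to D$.

By transversality, the equations of $D'$ together with any one of the
$t_{i,g-i}$ pull back to part of a regular system of parameters. So the
preimage of $D'$ is regular and irreducible of codimension $c(\sigma)$, and
no $t_{i,g-i}$ vanishes at its generic point $\eta$. By Lemma
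\ref{lembranch}, $\eta$ is supersingular with $a$-number one.

Let $y\in D$ be the image of $\eta$. The morphism $D\to\mathcal A_{g,k}$ is
regular, so Theorem \ref{thoort} shows that $D_\sigma$ is regular of
codimension $c(\sigma)$ at $y$. It contains $D'$, which passes through $y$
and has the same codimension. Hence $D_\sigma=D'$ near $y$, and the local
ring of $\widehat S_\sigma$ at $\eta$ is a field. Since $\widehat S\to S$ is
flat, the image of $\eta$ is the generic point of a component $C$ of
$S_\sigma$, of codimension $c(\sigma)$, along which $S_\sigma$ is generically
reduced. This component contains $s$.

Let $s'$ be a general closed point of $C$. Its $a$-number is one, and
$S_\sigma$ is smooth of codimension $c(\sigma)$ there. Thus
$S\to\mathcal A_{g,k}$ is transverse to $\WW_\sigma$ at $s'$. It is then also
transverse to each of the larger smooth loci $\WW_\xi$, which proves (a).

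The component of $S_\xi$ through $s'$ contains $C$, and hence $s$. If its
generic polygon were some $\xi'\ne\xi$, it would lie in $S_{\xi'}$. This is
impossible, since $S_{\xi'}$ has codimension $c(\xi')>c(\xi)$ at $s'$.
\end{proof}

\subsection{Superspecial cubic threefolds}

When $p\equiv2\bmod3$ the Fermat cubic will provide a superspecial point.
When $p\equiv1\bmod3$ no $Q(Y)$ is supersingular, because its $p$-divisible
group has a summand of height five, and we need another source of examples.

Suppose then that $p\equiv1\bmod3$, and let $\zeta\in\ff_p$ have order three.
Put $\ell_i=\zeta^iu+\zeta^{-i}v$, so that $\ell_0\ell_1\ell_2=u^3+v^3$. For
distinct $\alpha,\beta\in k\smallsetminus\{0,1\}$, define
\[
A=\frac{4(\beta-1)}{\alpha-\beta}(u^3+\alpha v^3),\qquad
B=A+4\ell_0\ell_1\ell_2=\frac{4(\alpha-1)}{\alpha-\beta}(u^3+\beta v^3).
\]
The form $AB\ell_0\ell_1\ell_2$ is squarefree. Let $Z_{\alpha,\beta}$ be the
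threefold
\begin{equation}
\label{eqfamily}
xyz+\ell_0x^2+\ell_1y^2+\ell_2z^2+A(u,v)=0.
\end{equation}

\begin{lemma}
\label{lemcount}
The threefold $Z_{\alpha,\beta}$ is smooth. The slopes of
$P(Z_{\alpha,\beta})$ are those of the genus two curve $w^2=AB$ together with
those of the three genus one curves $w^2=-\ell_iB$.
\end{lemma}

\begin{remark}
These threefolds have an action of the alternating group $A_4$; Hartlieb
\cite{hartlieb} studies cubic threefolds with such an action over
$\mathbb C$. The point count below is of the kind carried out for cubic
surfaces of Markoff type by Carlitz \cite{carlitz}.
\end{remark}

\begin{proof}
At a singular point we have
\[
yz=-2\ell_0x,\quad xz=-2\ell_1y,\quad xy=-2\ell_2z,\quad
x^2d\ell_0+y^2d\ell_1+z^2d\ell_2+dA=0 .
\]
If $xyz\ne0$, then $x^2=4\ell_1\ell_2$, and similarly for $y$ and $z$. The last
equation becomes $dB=0$, so $u=v=0$ and $x=0$, a contradiction. If $xyz=0$,
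then two of the three coordinates vanish, say $y=z=0$, and $\ell_0x=0$. If
$x=0$, then $dA=0$ and all coordinates vanish. If $x\ne0$, then $\ell_0=0$,
and $A=0$ by \eqref{eqfamily}. So $u=v=0$, and $x^2d\ell_0=0$, which is
absurd.

Let $\ff_q$ contain $\alpha$ and $\beta$, and let $\chi$ be its quadratic
character. Fix $(u,v)\ne(0,0)$ in $\ff_q^2$, and let $N$ be the number of
solutions $(x,y,z)$ of \eqref{eqfamily}. At most one $\ell_i$ vanishes, so we
may assume $\ell_0\ell_1\ne0$. For fixed $z$ we are counting representations
of $-(\ell_2z^2+A)$ by a binary form of discriminant
$\delta=z^2-4\ell_0\ell_1$. Therefore
\[
N=q^2-\sum_z\chi(\delta)+q\sum_{\ell_2z^2+A=0}\chi(\delta)
+q\sum_{\delta=0}\chi(-\ell_0B).
\]
The first sum is $-1$, and the third is $\chi(-\ell_0B)+\chi(-\ell_1B)$. The
second is $\chi(-\ell_2B)+\chi(AB)$ if $\ell_2\ne0$. If $\ell_2=0$ it is
empty, while $\chi(AB)=1$. So
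\[
N=q^2+1+q\,\psi(u,v)-q\epsilon,\qquad
\psi=\chi(AB)+\sum_i\chi(-\ell_iB),
\]
where $\epsilon=1$ if $\ell_0\ell_1\ell_2=0$ and $\epsilon=0$ otherwise. There
are $3q^2-3q+1$ solutions with $u=v=0$. Adding up, we find
\[
\#Z_{\alpha,\beta}(\ff_q)=1+q+q^2+q^3+q\sum_{(u:v)\in\proj^1(\ff_q)}\psi(u,v).
\]
The last sum is minus the trace of Frobenius on $H^1$ of the four curves.
Since the formula holds over every extension of $\ff_q$, it determines the
eigenvalues of Frobenius on $H^3$.
\end{proof}

\begin{proposition}
\label{propsuperspecial}
For every $p\ge5$ there is a smooth cubic threefold $Z/k$ such that $P(Z)$ is
superspecial.
\end{proposition}

\begin{proof}
Suppose a finite group $G$ acts on a supersingular abelian variety $X$, and
that $1\in\integ_p[G]$ is a sum of orthogonal idempotents of rank at most one
on $\Lie(X)$. Then $X[p^\infty]$ is a sum of one-dimensional groups of slope
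$1/2$, so $X$ is superspecial. The forms below lift to $W$ together with their
groups, so the ranks can be computed as in Section \ref{subsecmoduli}.

Let $p\equiv2\bmod3$. The Fermat cubic is supersingular \cite{sk}. The group
$G=\mu_3^5$ acts on $H^{2,1}$ through the five characters
$(\zeta_1,\dots,\zeta_5)\mapsto\zeta_i\,\zeta_1\cdots\zeta_5$. These characters
and their inverses are all distinct, so the observation above applies.

Now let $p=6n+1$. The group $G=A_4$ acts on \eqref{eqfamily}. It is generated
by the even sign changes of $x,y,z$, and by a cyclic permutation of $x,y,z$
combined with $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. The representation is the
sum of the irreducible representation of dimension three and two distinct
characters. Since $\integ_p[G]\cong M_3(\integ_p)\times\integ_p^3$, it is
enough to choose $\alpha$ and $\beta$ so that the curves of Lemma
\ref{lemcount} are supersingular.

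The three curves of genus one are isomorphic over $k$ to
$w^2=(u+1)(u^3+\beta)$. The Hasse invariant is the coefficient of $u^{p-1}$ in
$((u+1)(u^3+\beta))^{3n}$. This is $\beta^nH_1(\beta)$, where
\[
H_1(\beta)=\sum_{n\le j\le 2n}\binom{3n}{j}\binom{3n}{6n-3j}\beta^{2n-j}.
\]
The polynomial $H_1$ has degree $n\ge1$, and $H_1(0)\ne0$. Moreover $H_1(1)$ is
the coefficient of $u^{p-1}$ in $(u+1)^{p-1}(u^2-u+1)^{3n}$. Since
$(u+1)^{p-1}=\sum_{i<p}(-u)^i$, this coefficient is $3^{3n}\ne0$. So $H_1$ has
a root $\beta\notin\{0,1\}$.

The Cartier--Manin matrix of $w^2=(u^3+\alpha)(u^3+\beta)$ is diagonal. Its
entries are the coefficients of $u^{p-1}$ and $u^{2p-2}$ in the $3n$-th power
of the sextic. Both are nonzero multiples of $H_2(\alpha/\beta)$, where
\[
H_2(r)=\sum_{0\le i\le2n}\binom{3n}{i}\binom{3n}{2n-i}r^i .
\]
This polynomial is palindromic of degree $2n$, with $H_2(0)\ne0$ and
$H_2(1)=\binom{p-1}{2n}\ne0$. The ratio of its linear coefficient to its
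constant term is $6n^2/(n+1)$. This differs from $2n$, because $p\nmid2n-1$.
So $H_2$ is not a multiple of $(1+r)^{2n}$, and it has a root
$r\notin\{0,\pm1\}$. Then $r^{-1}\neq r$ is a root too. Take for $\alpha$ one
of $\beta r$ and $\beta r^{-1}$ which is different from $1$. The genus two
curve has zero Cartier--Manin matrix, and so is supersingular.
\end{proof}

\section{Polar quadrics and the period map}
\label{secpolar}

Let $f$ be a smooth cubic form on a five-dimensional vector space $L$. We use
the same letter for the associated symmetric trilinear form. The \emph{polar
quadrics} of $f$ are the forms $f_v=f(v,\cdot,\cdot)$ for $v\in L$. Since
$p\ne3$, they form a five-dimensional space with no common zero in
$\proj(L)$. Let $\ft_f\subset\Sym^2L$ be its annihilator.

\subsection{The differential of the period map}

\begin{proposition}
\label{propdiff}
Let $f\in\TT(k)$ define the threefold $Z\subset\proj(L)$. There is an
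isomorphism $\Lie P(Z)\cong L$ under which the image of the Kodaira--Spencer
map of $\XX\to\TT_k$ at $f$ is $\ft_f$.
\end{proposition}

\begin{proof}
In characteristic zero this is classical, and we show that the relevant maps
do not degenerate modulo $p$. Work over $\TT_R$, and let $\mathcal L=\OO^5$.
The special fiber of $\TT_R$ is irreducible. So a map of vector bundles which
is an isomorphism in characteristic zero, and at one point of the special
fiber, is an isomorphism; to see this, consider the divisor of its
determinant. We apply this twice, at the Fermat point.

Let $\pi:\Sigma\to\TT_R$ be the family of Fano surfaces of lines. It is smooth
and projective, and its relative cotangent bundle is the dual of the
tautological subbundle \cite[Sec.~1]{ak}. We obtain a map
$\mathcal L^\vee\to\pi_*\Omega^1_\pi$, which is bijective in characteristic zero
\cite{cg}. No nonzero linear form vanishes on all the lines of a cubic
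threefold, so the image is saturated. The map is therefore an isomorphism.

The Abel--Jacobi difference map $\Sigma\times_{\TT}\Sigma\to\XX$ is defined over
the fraction field of $R$, once $R$ is large enough. It extends over $R$,
since a rational map from a smooth scheme to an abelian scheme over a regular
base is a morphism \cite[8.4, Cor.~6]{blr}. Its derivative along the diagonal
gives
\[
\iota:\omega\longrightarrow\pi_*\Omega^1_\pi=\mathcal L^\vee ,
\]
where $\omega$ is the Hodge bundle of $\XX$. In characteristic zero $\iota$ is
an isomorphism, inverse up to scale to the residue map from linear forms to
$H^{2,1}$ \cite[Sec.~12]{cg}.

At the Fermat point of $\TT(R)$, the image of $\iota$ is a lattice stable under
$\mu_3^5\rtimes S_5$. This group acts irreducibly modulo the maximal ideal of
$R$. So the reduction of $\iota$ is either bijective or zero. If it were zero,
the Abel--Jacobi map of the Fano surface over $k$ would have zero differential,
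and would factor through Frobenius. The pullback of the principal polarization
would then have self-intersection divisible by $p^2$. But this number is the
same as in characteristic zero, where it is $\theta^2\cdot\theta^3/3!=20$
\cite{cg}. Hence $\iota$ is an isomorphism.

The Kodaira--Spencer map is now a map
$\kappa:\Sym^3\mathcal L^\vee\to\Sym^2\mathcal L$. The partial derivatives of
the universal cubic form a regular sequence in every fiber. So the cubic part
$\mathcal J$ of the Jacobian ideal is a subbundle of corank ten, and the
spaces $\ft_f$ form a subbundle $\ft$ of rank ten. In characteristic zero
$\kappa$ is given by multiplication in the Jacobian ring \cite{carlson}. By
Macaulay duality it has kernel $\mathcal J$ and image $\ft$ there. By flatness
it induces
\[
\overline\kappa:\Sym^3\mathcal L^\vee/\mathcal J\longrightarrow\ft
\]
over $\TT_R$.

It remains to show that $\overline\kappa$ is injective at the Fermat point of
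$\TT(k)$. There the source has as a basis the ten squarefree cubic monomials.
The group $\mu_3^5$ acts on them by distinct characters, and $S_5$ permutes
them transitively. A nonzero kernel would therefore contain $x_1x_2x_3$. But
this monomial defines a nontrivial first-order deformation of the Fermat cubic
surface, and the corresponding deformation of the threefold is its cyclic
cover. Its image in $\mathcal M$ is nontrivial by Theorem \ref{thsurfaces}.
So is its image in $\mathcal A_5$, since $\mathcal M\to\mathcal A_5$ is
unramified by the rigidity of endomorphisms.
\end{proof}

\subsection{Transverse flags}

In this subsection $f$ is any smooth cubic form on $L=k^5$, and $(L^0,h)$ is
any $\ff_{p^2}$-structure on $L$ with a nondegenerate Hermitian form. No
compatibility between them is assumed. Any $r$ quadrics in $\proj^r$ have a
common zero, while the polar quadrics have none. Thus:
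\begin{equation}
\label{eqbound}
\parbox{4.2in}{The polar quadrics which vanish on a given plane of $\proj(L)$
form a space of dimension at most two. Those which vanish on a given
hyperplane form a space of dimension at most one.}
\end{equation}

\begin{lemma}
\label{lempoint}
There is a nonzero isotropic vector $e\in L^0$ such that $f_e$ is
nondegenerate and no nonzero polar quadric vanishes on $e^\perp$.
\end{lemma}

\begin{proof}
The gradient map of $f$ is a finite map of affine spaces of degree $32$, and
so is separable. Hence the Hessian $\det f_x$ is a nonzero quintic in $x$. Let
$I$ be the set of rational isotropic points of $\proj(L)$ at which it does not
vanish.

The set $I$ is not empty. Indeed, each rational point which is not isotropic
lies on a rational line on which $h$ is nondegenerate, and this line has
$p+1>5$ rational isotropic points. If $I$ were empty, the Hessian would
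therefore vanish on all of $L^0$. This is impossible, as $5<p^2$.

For $x\in I$ let $\ell_x=h(\cdot,x)$. Suppose, for a contradiction, that for
every $x\in I$ there is a nonzero polar quadric $\ell_xm_x$. Fix $e\in I$ and a
rational totally isotropic line $\Lambda\subset\proj(L)$ through $e$. Then
$\Lambda$ contains at least $p^2-4\ge21$ points $x$ of $I$. The corresponding
$\ell_x$ are pairwise independent, and lie in the two-dimensional space
$N_\Lambda$ of equations of the plane $\Lambda^\perp$. By \eqref{eqbound} the
quadrics $\ell_xm_x$ lie in a pencil, and this pencil has no fixed component.
At least eleven of its members have rank at most two, so all of them do.

Such a pencil consists of quadratic forms in two linear forms. To see this,
let $a_1a_2$ and $a_3a_4$ span it. If the $a_i$ are independent, the general
member has rank four. If they span a space of dimension three, we may assume
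that $a_1,a_2,a_3$ are independent and $a_4=\sum_{i\le3} r_ia_i$. The
discriminant of $ta_1a_2+a_3a_4$ is then a nonzero multiple of
$t(r_1r_2-tr_3)$. This vanishes identically only if there is a fixed
component.

It follows that $m_e\in N_\Lambda$. Using two different lines $\Lambda$ through
$e$, we find that $m_e$ is proportional to $\ell_e$. So $\ell_x^2$ is polar
for every $x\in I$. Three points of $I\cap\Lambda$ now give three independent
polar quadrics which vanish on $\Lambda^\perp$, contrary to \eqref{eqbound}.
\end{proof}

\begin{proposition}
\label{propflag}
Some Hermitian flag is transverse to $\ft_f$.
\end{proposition}

\begin{proof}
We need a Hermitian flag for which no nonzero polar quadric annihilates
\[
\fs_1=\langle e_1^2,e_1e_2,e_1e_3,e_2^2,e_2e_3\rangle,
\]
and none annihilates
\[
\fs_2=\langle e_1^2,e_1e_2,e_1e_3,e_1e_4,e_2^2\rangle .
\]
Take $e_1=e$ as in Lemma \ref{lempoint}, and write
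$L_4=e^\perp=\langle e\rangle\oplus U$ with $U$ rational. Choose an orthonormal
rational basis of $U$, and let $C\subset\proj(U)$ be the curve
$\sum x_i^{p+1}=0$. The Hermitian flags beginning with $\langle e\rangle$
correspond to the $p^3+1$ points $x\in C(\ff_{p^2})$. Here
$L_2=\langle e,x\rangle$ and $L_3=\langle e\rangle\oplus\ker x^{(p)}$, where
$x^{(p)}\in U^\vee$ has coordinates $x_i^p$.

\emph{The two conditions.}
Since $f_e$ is nondegenerate, the vectors $v$ with $f(v,e,L_4)=0$ form a line
$\langle u\rangle$. Let $\rho$ be the restriction of $f_u$ to $U$. It is
nonzero, because $f_u$ does not vanish on $L_4$. The condition on $\fs_2$ is
that $\rho(x,x)\ne0$.

Similarly, there is a linear map $\ell\mapsto w_\ell$ from $U^\vee$ to $L$ such
that
\[
f(w_\ell,e,e)=0,\qquad f(w_\ell,e,\cdot)|_U=\ell .
\]
Let $\rho_\ell$ be the restriction of $f_{w_\ell}$ to $U$. The vectors $v$ for
which $f(v,e,\cdot)$ vanishes on $\langle e\rangle\oplus\ker\ell$ form the span
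of $u$ and $w_\ell$. For nonzero $x\in\ker\ell$, choose $y\in U$ with
$\det(x,y,\cdot)=\ell$, and set
\[
\Phi(x,\ell)=\rho(x,x)\rho_\ell(x,y)-\rho(x,y)\rho_\ell(x,x).
\]
This does not depend on $y$. It defines a section of $\OO(2,2)$ on the flag
variety $\{(x,\ell):\ell(x)=0\}\subset\proj(U)\times\proj(U^\vee)$. The
condition on $\fs_1$ is that $\Phi(x,x^{(p)})\ne0$.

\emph{The section $\Phi$ is nonzero.}
Suppose otherwise. Then for each $\ell$ the binary forms $\rho$ and $\rho_\ell$
on $\ker\ell$ have zero Jacobian, and so are linearly dependent. For $\ell$
not dividing the quadratic form $\rho$, there is thus a unique scalar
$b(\ell)$ such that $\rho_\ell-b(\ell)\rho$ vanishes on $\ker\ell$. The function
$b$ is homogeneous of degree one, and regular outside a subset of $U^\vee$ of
codimension at least two. So it is linear.

After replacing $w_\ell$ by $w_\ell-b(\ell)u$, we have $\rho_\ell=\ell m_\ell$ as
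quadratic forms, for some $m_\ell\in U^\vee$. If $\ell_1$ and $\ell_2$ are
independent and $t\ne0$, then $\ell_1+t\ell_2$ divides
$\ell_1m_{\ell_1}+t\ell_2m_{\ell_2}$. It therefore divides
$m_{\ell_1}-m_{\ell_2}$. So $m_\ell=m$ is independent of $\ell$. At a vector
$ze+x\in L_4$, the quadric $f_{w_\ell}$ now takes the value
$\ell(x)(2z+m(x))$. Thus three independent polar quadrics vanish on the plane
$2z+m=0$ of $\proj(L_4)$, contrary to \eqref{eqbound}.

\emph{The form $\Phi(x,x^{(p)})$ is nonzero on $C$.}
Suppose it vanishes at the generic point $x\in C(K)$, where $K=k(C)$. The line
$\ell=x^{(p)}$ is defined over $K^p$, and $\Phi(\cdot,\ell)$ is a binary
quadratic form over $K^p$ on this line. Its zero $x$ has degree $[K:K^p]=p>2$,
so the form is zero. Hence $\Phi(x',\ell')=0$ whenever $\ell'$ lies on the
Fermat curve of degree $p+1$ in $\proj(U^\vee)$ and $\ell'(x')=0$. For general
$x'$ there are $p+1>2$ such $\ell'$. This forces $\Phi=0$, which we have
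excluded.

\emph{Conclusion.}
The conic $\rho$ does not contain $C$. So $\rho(x,x)\Phi(x,x^{(p)})$ is a
nonzero section of $\OO_C(2p+4)$, and has at most $(2p+4)(p+1)$ zeros. Since
$p^2-3p-3>0$ for $p\ge5$, this number is less than $p^3+1$. Some point of
$C(\ff_{p^2})$ therefore satisfies both conditions.
\end{proof}

\section{Newton strata and their monodromy}
\label{secapp}

\subsection{Existence}

\begin{theorem}
\label{thmain}
Let $p\ge5$. There is a smooth cubic threefold $Z/k$, with $P(Z)$
supersingular of $a$-number one, such that for every symmetric Newton polygon
$\xi$ of height ten:
\begin{enumerate}
\item the locus $(\TT_k)_\xi$ is smooth of codimension $c(\xi)$ at $Z$;
\item its irreducible component $T_\xi$ through $Z$ has generic Newton polygon
$\xi$.
\end{enumerate}
In particular, the locus of smooth cubic threefolds whose intermediate
Jacobian has Newton polygon exactly $\xi$ is nonempty, and has a component of
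dimension $10-c(\xi)$ in the moduli space.
\end{theorem}

\begin{proof}
By Proposition \ref{propsuperspecial} there is a superspecial point
$f\in\TT(k)$. Use Proposition \ref{propdiff} to identify its Lie algebra with
$L$, and the image of the Kodaira--Spencer map with $\ft_f$. By Proposition
\ref{propflag}, some Hermitian flag is transverse to $\ft_f$. Now apply
Proposition \ref{propcriterion} to $S=\TT_k$.
\end{proof}

The proof applies to any superspecial point. It shows that every smooth cubic
threefold with superspecial intermediate Jacobian deforms to each of the
thirteen Newton polygons.

\begin{remark}
\label{remexcess}
Not every component has the expected dimension. If $p\equiv2\bmod3$, the
supersingular locus of $\mathcal M_k$ has pure dimension two \cite{vw}, and
contains the point attached to the Fermat surface. By Theorem
\ref{thsurfaces}, cubic surfaces then supply a two-dimensional family of
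supersingular cubic threefolds, whereas $10-c(\sigma)=1$.
\end{remark}

\subsection{Monodromy}

The components $T_\xi$ are nested in the same way as their polygons. So if
$\xi\notin\{\xi_8,\sigma\}$, then $T_\xi$ contains points with each of the
polygons $\xi_7$, $\xi_8$ and $\sigma$. The presence of these three polygons
in one irreducible family forces the monodromy to be large.

\begin{theorem}
\label{thmono}
Suppose $\xi\notin\{\xi_8,\sigma\}$, and let $\ell\ne p$ be prime.
\begin{enumerate}
\item The geometric generic fiber of $\XX$ over $T_\xi$ has endomorphism ring
$\integ$.
\item The geometric $\ell$-adic monodromy group of $\XX$ over $T_\xi$ is open
in $\Sp_{10}(\integ_\ell)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the Newton strata of $\mathcal A_g$, and for the $p$-rank strata of the
moduli space of curves, the monodromy is computed in \cite{chaioort} and
\cite{achterpries}, respectively. The argument below does not settle the case
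$\xi=\xi_8$.
\end{remark}

\begin{proof}
For (a), let $T'$ be the normalization of $T_\xi$ in a finite extension of its
function field over which all geometric endomorphisms of the generic fiber are
defined. These endomorphisms extend over $T'$ \cite[I.2.7]{fc}. Let $E$ be a
maximal \'etale subalgebra of the endomorphism algebra. An idempotent of
$E\otimes\rat_p$ cuts out a summand of the Dieudonn\'e isocrystal. The rank of
this summand and the sum of its slopes are constant on $T'$.

At a supersingular point, a nonzero summand has average slope $1/2$. At a
point with polygon $\xi_8$, the isocrystal is the sum of two simple
isocrystals, of slopes $2/5$ and $3/5$. So there is no proper nonzero summand,
and $E\otimes\rat_p$ is a field. At a point with polygon $\xi_7$, this field
acts on isoclinic summands of ranks three and four. Its degree divides both
ranks, so $E=\rat$. This proves (a).

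For (b), descend the normalization of $T_\xi$ to a variety $T_0$ over a finite
field. Let $G$ be the identity component of the Zariski closure of the image of
$\pi_1(T_0)$. By Zarhin's theorem \cite{zarhin}, over a finitely generated
field of odd characteristic the rational Tate module is semisimple, and its
commutant is $\End\otimes\rat_\ell$. So by (a), $G$ acts absolutely
irreducibly. Over $\overline\rat_\ell$, its derived group $G'$ is an
irreducible semisimple subgroup of $\Sp_{10}$. By the classification of
representations of dimension at most ten, $G'$ is $\Sp_{10}$, or $\SL_2$ in
the ninth symmetric power, or a subgroup of $\SL_2\otimes\SO_5$.

A power of Frobenius at a point with polygon $\xi_7$ lies in $G$. Subtract
$1/2$ from each of its slopes. We obtain $\pm1/6$, each three times, and $0$,
four times. In the ninth symmetric power the ten numbers would be all equal
or all distinct. In $\SL_2\otimes\SO_5$ they would be the sums $\pm a+b$, with
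$b\in\{0,\pm b_1,\pm b_2\}$. If $a=0$, every multiplicity is even. If $a\ne0$,
then $|a|=1/6$ and $b_1=b_2=0$, so $0$ does not occur. Hence $G'=\Sp_{10}$.

The geometric monodromy group contains the commutators of the arithmetic one.
It is thus a closed, Zariski dense subgroup of $\Sp_{10}(\integ_\ell)$. Its Lie
algebra is a nonzero ideal of $\mathfrak{sp}_{10}$, so the group is open.
\end{proof}

\subsection{Simple intermediate Jacobians}

Lenstra and Oort \cite{lenstraoort} showed that every symmetric Newton polygon
which is not supersingular belongs to a simple abelian variety over $k$. In
dimension five, the abelian variety can be taken to come from a cubic
threefold.

\begin{corollary}
\label{corsimple}
Let $p\ge5$, and let $\xi\ne\sigma$ be a symmetric Newton polygon of height
ten. There is a smooth cubic threefold $Z$ over a finite field of
characteristic $p$ such that $P(Z)$ is absolutely simple and has Newton polygon
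$\xi$.
\end{corollary}

\begin{proof}
The polygon $\xi_8$ is not a sum of smaller symmetric polygons, so in that
case Theorem \ref{thmain} suffices. Otherwise let $T_0$ be as in the last
proof, and let $\Gamma$ be its arithmetic monodromy group. Consider the
elements of $\Gamma$ whose characteristic polynomial is irreducible over
$\rat_\ell$, and for which no quotient of distinct eigenvalues is a root of
unity. They form an open set which is stable under conjugation.

This set is nonempty. Indeed, the norm-one torus of the unramified extension
of $\rat_\ell$ of degree ten, relative to its subfield of degree five, embeds
in $\Sp_{10}(\rat_\ell)$. By the proof of Theorem \ref{thmono}, its regular
elements close to $1$ belong to our set.

By the Chebotarev density theorem, the set contains the Frobenius of a closed
point in the dense open subset of $T_0$ where the Newton polygon is $\xi$.
Every power of this Frobenius has irreducible characteristic polynomial, so
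the fiber at that point is absolutely simple.
\end{proof}

\end{document}
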